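\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{opr}{Definition}
\numberwithin{equation}{section}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\KK}{\mathbb K}
\newcommand{\esi}{\varepsilon}
\newcommand{\eS}{\mathsf S}
\newcommand{\eA}{\mathsf\Lambda}
\newcommand{\eO}{\mathsf O}
\newcommand{\eP}{\mathsf{Sp}}
\newcommand{\eL}{\mathsf L}
\newcommand{\eR}{\mathsf R}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

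\title[Good index behaviour in positive rank]{Good index behaviour for periodic gradings of positive rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
We work over an algebraically closed field $\kk$ of characteristic zero.
Let $Q$ be a connected algebraic group with Lie algebra $\q$, and $V$ a $Q$-module.
The \emph{index} $\ind(\q,V)$ is the least codimension of a $Q$-orbit in $V^*$. Put
\[
 r=\ind(\q,V^*),\qquad c(v)=\ind\bigl(\q_v,(V/\q v)^*\bigr)\quad (v\in V).
\]
Vinberg's inequality says that $c(v)\ge r$. Call $v$ \emph{good} if $c(v)=r$.
The module has \emph{good index behaviour} (GIB) if all its points are good.
For the adjoint representation of a reductive group, GIB is Elashvili's conjecture,
which is now a theorem \cite{Y,dG,CM}.

An automorphism $\theta$ of order $m$ of a simple Lie algebra $\g$ defines a grading
$\g=\bigoplus_{i\in\mathbb Z/m}\g_i$ and Vinberg's \emph{$\theta$-representation}
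$(G_0:\g_1)$. Here $r$ is called the \emph{rank}; it is positive exactly when $\g_1$
contains a non-zero semisimple element. Panyushev and Yakimova \cite{PY} classified the
involutions of the classical Lie algebras having GIB, and raised the same problem for
arbitrary $m$. De Graaf and Yakimova \cite{GY} solved it in positive rank, partly by
computer, for the exceptional algebras and for the inner automorphisms of $\gt{sl}_n$.
They deferred $\gt{so}_n$, $\gt{sp}_{2n}$ and the outer automorphisms of $\gt{sl}_n$
to a sequel, which to our knowledge has not appeared.
The present paper settles all these cases. No computer calculations are used.

Apart from triality, the representations in question are \emph{chains}
$(\eL;d_1,\dots,d_k;\eR)$. A point of a chain is a diagram
\[
 V_1^*\xrightarrow{\ p\ }V_1\xrightarrow{A_1}V_2\longrightarrow\cdots
 \xrightarrow{A_{k-1}}V_k\xrightarrow{\ q\ }V_k^*,\qquad \dim V_i=d_i,
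\]
and the group is $\prod GL(V_i)$. The \emph{ends} $\eL,\eR\in\{\eS,\eA,\eO,\eP\}$
specify the bilinear forms $p$ and $q$. At an end $\eS$ (resp.\ $\eA$) the form is an
arbitrary symmetric (resp.\ skew) one. At an end $\eO$ (resp.\ $\eP$) it is a
\emph{fixed} non-degenerate symmetric (resp.\ skew) form, and the adjacent factor $GL$ is
replaced with $SO$ (resp.\ $Sp$). Dualising the spaces reverses the chain.
Put $\kappa=1$ if both ends are symmetric, and $\kappa=2$ otherwise.
Then $r=\lfloor \min_i d_i/\kappa\rfloor$.

Call a vertex $i$ \emph{thick} if $d_i>\kappa$. Call a pair $\{i,i+1\}$ \emph{heavy} if both
vertices are thick and neither carries a fixed form. Consider two conditions.
\begin{itemize}
\item[(A)] No three consecutive vertices are thick.
\item[(B)] If the two vertices nearest to an end are both thick, then this end is skew and
one of the two vertices has dimension $3$.
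\end{itemize}

\begin{thm}\label{main}
Let $\theta$ be an outer automorphism of $\gt{sl}_N$, or an automorphism of $\gt{sp}_N$ or
$\gt{so}_N$ not of triality type. Suppose that $\theta$ has finite order $m\ge3$ and rank $r>0$.
Then $(G_0:\g_1)$ has GIB if and only if, up to reversal of its chain, one of the following holds.

\smallskip\noindent
{\rm 1.} $r=1$, conditions {\rm(A)} and {\rm(B)} are satisfied, and we are in one of three cases:
\begin{itemize}
\item[\sf(i)] both ends are symmetric;
\item[\sf(ii)] $\eL$ is symmetric, $\eR$ is skew, and $k\le3$; if $k=3$, then $\{2,3\}$ is not
heavy, and $\eL=\eO$ or $d_1=2$;
\item[\sf(iii)] both ends are skew and $k\le 6$; if $k=5$, then at most one of $\{1,2\}$, $\{4,5\}$ is
heavy; if $k=6$, then none of $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ is heavy.
\end{itemize}
{\rm 2.} $r=2$ and the chain is one of the following, where $n\ge2$:
\begin{gather*}
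 (\eS;4;\eA),\quad (\eS;2,2;\eS),\quad (\eS;2,n;\eO),\\
 (\eA;4,4;\eA),\quad (\eA;4,5;\eA),\quad (\eA;4,2n;\eP),\quad (\eA;5,2n;\eP).
\end{gather*}
\end{thm}

\begin{thm}\label{triality}
Every $\theta$-representation of $\gt{so}_8$ of triality type and positive rank has GIB.
\end{thm}

\noindent
Together with \cite{PY,GY}, these theorems complete the classification of the
$\theta$-representations of positive rank with GIB, for all simple Lie algebras and all orders.
Gradings of rank zero are not classified here.

We regard $c(v)$ as the number of moduli of first-order jets at $v$.
The reductions of Section~\ref{chains} remove the large vertices of a chain.
What remains is handled by the tree of $SL_2$ in rank one (Section~\ref{one}), and by an
integral form of Witt's theorem in rank two (Section~\ref{two}). Section~\ref{bad} proves that the
conditions are necessary, and Section~\ref{last} deals with triality.
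The use of slices and the weight count in Proposition~\ref{sporadic} follow \cite{PY}.
The idea of studying a nilpotent element through a generic arc is due to Kazhdan and
Lusztig \cite{KL}.

\section{The index in terms of jets}\label{jets}

\noindent
Put $R=\kk[\esi]/(\esi^2)$, $\cO=\kk[[t]]$ and $\KK=\kk((t))$, and identify $R$ with $\cO/(t^2)$.
A \emph{jet} is an element $x=\bar x+\esi\dot x$ of $V\otimes R$, and an \emph{arc} is an element of
$V_\cO=V\otimes\cO$. A bar always denotes reduction to $\kk$.

If $Z\subset V$ is irreducible and $Q$-stable, then $Q(R)$ acts on the variety $Z+\esi V$ of jets
over $Z$. The least codimension of its orbits is the \emph{number of moduli} of these jets.
By Rosenlicht's theorem, it is the transcendence degree of the field of invariants. We have
\begin{equation}\label{cv}
 c(v)=\min_{w\in V}\codim_V(\q v+\q_v w),
\end{equation}
cf.\ \cite[Prop.\,2.3]{GY}. Hence $c(v)$ is the number of moduli of jets over $Qv$, or over any $Z$
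in which $Qv$ is dense. Part (i) of the next lemma is a form of \cite[Lemma 2.4]{GY}.

\begin{lm}\label{basic}
{\sf(i)} Enlarging $Q$ by one dimension decreases $c(v)$ by at most one.

{\sf(ii)} Let $x$ be an arc with $\bar x=v$ and $\dim_\KK\q_\KK x=\dim V-r$. If
$\q_\KK x\cap tV_\cO\subset\q_\cO x$, then $v$ is good.

{\sf(iii)} Suppose that $\kk[V]^Q\ne\kk$, and that the jets over $Qv$ have a non-constant rational
invariant which is unchanged when $\dot x$ is rescaled. Then $c(v)\ge2$.
\end{lm}
\begin{proof}
(i) Exactly one of $\q v$ and $\q_v$ grows, and it grows by one dimension. Apply \eqref{cv}.

(ii) Write $x=v+tw+\cdots$ and take the Smith normal form of $\q_\cO\to V_\cO$, $\xi\mapsto\xi x$.
The number of diagonal entries equal to $1$ or $t$ is $\dim(\q v+\q_vw)$.
The hypothesis excludes entries $t^j$ with $j\ge2$.

(iii) Take a non-zero polynomial invariant vanishing at $v$. Its initial form at $v$ is a
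$Q_v$-invariant of positive degree on $V/\q v$. It is algebraically independent of any
non-constant invariant of degree zero.
\end{proof}

\section{Chains and their reductions}\label{chains}

\noindent
The following description is in \cite[\S7]{V}; see also \cite{YY}.
Every $\theta$-representation in Theorem~\ref{main} is a chain, and every chain is a
$\theta$-representation of a reductive Lie algebra. Let $f$ be the number of fixed forms.
If both ends lie in $\{\eO,\eA\}$, or both in $\{\eP,\eS\}$, then $\g$ is orthogonal, respectively
symplectic, and $m=2k-f$. Otherwise $\theta$ is outer of type $A$ and $m=2(2k-f)$.
Thus $m\ge3$ excludes precisely $(\eO;a,b;\eO)$, $(\eP;a,b;\eP)$, and the chains with $k=1$ other
than $(\eS;n;\eA)$.

The \emph{monodromy} of a point is $pA_1^*\cdots A_{k-1}^*qA_{k-1}\cdots A_1$. It has at most
$\kappa r$ non-zero eigenvalues, counted with multiplicity, and it is nilpotent if and only if the
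point is. We use three standard facts.
\begin{itemize}
\item[(F1)] There are finitely many nilpotent orbits \cite{V}. Hence an irreducible $G_0$-stable set of
nilpotent points has a dense orbit. Also, GIB holds once all nilpotent points are good
\cite[Thm.\,2.3]{PY}. A point with reductive stabiliser is always good \cite[Prop.\,1.1]{PY}.
\item[(F2)] If a chain of rank $r\ge2$ has GIB, so does the chain with dimensions $d_i-\kappa$.
Indeed, the latter is a slice representation up to a trivial summand, and
\cite[Thms.\,2.1, 2.3]{PY} apply.
\item[(F3)] An end $\eO$ or $\eP$ may be treated as an end $\eS$ or $\eA$ whose form is
non-degenerate. This is a passage to an associated fibre bundle and does not change $c(v)$.
\end{itemize}

A jet of linear maps $A$ is \emph{transversal} if $\dot A$ induces a map
$\Ker\bar A\to\operatorname{Coker}\bar A$ of maximal rank. In suitable bases, the main diagonal of $A$ then
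consists of $1$'s and $\esi$'s, and all other entries vanish. If the source is not larger than the
target, there is $A^\sharp$ with $A^\sharp A=\esi$. For square $A$ we can also arrange $AA^\sharp=\esi$.
A generic jet with given reduction is transversal. The same holds for jets of forms, except for skew
forms in odd dimension.

Below, $\iota$ and $\pi$ denote jets with injective and surjective reduction, respectively.
We identify the source of $\iota$ with $\Ima\bar\iota$.

\begin{lm}[Factorisation]\label{factor}
{\sf(i)} A generic jet $A:V\to W$ with given reduction, where $\dim V\le\dim W$, factors as
$V\xrightarrow{B}U\xrightarrow{\iota}W$ with $\dim U=\dim V$. Here $U$ is generic among the subspaces of
this dimension containing $\Ima\bar A$. Dually, if $\dim V\ge\dim W$, then $A=B\pi$ with $B$ square and
$\Ker\bar\pi$ generic in $\Ker\bar A$.

{\sf(ii)} A generic jet of skew forms in odd dimension, with given reduction, factors as
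$q=\pi^*q'\pi$, where $\Ker\bar\pi$ is a generic line in $\Ker\bar q$.
\end{lm}
\begin{proof}
(i) Write $V=V'\oplus\Ker\bar A$. Take $B=1\oplus\esi$ and
$\iota=A|_{V'}\oplus\dot A|_{\Ker\bar A}$.

(ii) Over $R$ we have $q\simeq\omega\oplus\esi\omega'\oplus0$, with $\omega,\omega'$ non-degenerate and
the last summand of size one. That summand reduces to the radical of $\dot q|_{\Ker\bar q}$.
\end{proof}

\begin{lm}[Elimination]\label{elim}
In each case below, the jet is determined by the listed data up to base change over $R$ in $W$ and $W'$.
\begin{itemize}
\item[\sf(i)] $V\xrightarrow{A}W\xrightarrow{\pi}V'$, where $\dim V\le\dim V'$ and $\pi A$ is transversal.
The data are $B=\pi A$ and $F=\Ker\bar A$.
\item[\sf(ii)] $V\xrightarrow{\iota}W\xrightarrow{A}W'\xrightarrow{\pi}V'$, where $A$ is square and
transversal and $\rk\bar A$ is given. The data are $B=\pi A\iota$, $F=V\cap\Ker\bar A$ and
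$F'=\Ima\bar\pi\bar A$.
\item[\sf(iii)] $V\xrightarrow{\iota}W$ together with a transversal symmetric or skew form $q$ on $W$, where
$\rk\bar q$ is given. The data are $u=\iota^*q\iota$ and $F=V\cap\Ker\bar q$.
\end{itemize}
\end{lm}
\begin{proof}
We may take $\iota$ and $\pi$ constant. Modulo $\esi$ the assertion is linear algebra.
In (i) and (ii), bases of $V$ and $V'$ adapted to $\bar B,F,F'$ extend to a decomposition of the diagram into
strings of basis vectors. In (iii), a standard basis for $\bar u$ adapted to $F\subset\Ker\bar u$ extends to
a standard basis for $\bar q$. The numbers of summands of each kind are determined by the given ranks.
So we may fix the reduction.

In (i), write $A=(B,C)$. The operation $C\mapsto C+\delta B^\sharp B$ changes $\dot C$ by an arbitrary
$\delta$.

In (ii), the admissible jets $A$ form an open subset of an affine space. It is enough to show that all
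orbits in it are open. A tangent vector is $\esi\delta$ with $\pi\delta\iota=0$. Write
$\delta=\delta'+\delta''$ with $\delta'\iota=0$ and $\pi\delta''=0$. Then
\[
 \esi\delta=A(A^\sharp\delta')+(\delta''A^\sharp)A .
\]
The right-hand side is an infinitesimal base change fixing $\iota$, $\pi$ and $\bar A$.
The same argument, with $\delta''=\pm\delta'^*$, proves (iii).
\end{proof}

We call $F$ and $F'$ \emph{marks}. They are subspaces over $\kk$, so $G_0(R)$ acts on them through $G_0$.
A mark is \emph{essential} unless it is determined by the reduction of the remaining maps and forms.

Each lemma replaces an irreducible family $Z$ of points by an irreducible family $Z'$ of possibly marked
points of another chain. In Lemma~\ref{elim}, the jet $B$ or $u$ is arbitrary over its reduction.
Therefore generic jets over $Z$ are recovered, up to isomorphism, from generic jets over $Z'$.
Isomorphisms of the latter induce isomorphisms of the former, unchanged on the spaces common to both
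chains. In particular,
\begin{equation}\label{mono}
 \text{the jets over $Z$ have at most as many moduli as the jets over $Z'$.}
\end{equation}

\section{Representations of rank one having GIB}\label{one}

\noindent
An \emph{arm} $(2,d_1,\dots,d_j;\eR)$ is a half-chain
$V_0\xrightarrow{A_0}V_1\to\dots\to V_j\xrightarrow{q}V_j^*$ with $\dim V_0=2$.
Its group is $\prod GL(V_i)$, extended by the scalings of $q$.

\begin{opr}
An arm is \emph{diagonal} if, over each orbit of points, the generic jets form finitely many orbits, and the
image of the stabiliser of each of them in $GL(V_0\otimes R)$ contains a conjugate of the group of diagonal
matrices. It is \emph{triangular} if the same holds with the group of upper triangular matrices.
\end{opr}

\begin{lm}\label{glue}
Cut a chain of rank one at a vertex of dimension $2$. Suppose that one half is a triangular arm, and the other
is a diagonal arm or $(2;\eS)$. Then the chain has GIB.
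\end{lm}
\begin{proof}
The diagonal group has five orbits on $\mathbb P^1(R)$. The generic jets of $(2;\eS)$ are the forms
$xy$, $\esi xy$ and $x^2+\esi y^2$. The first two are preserved up to scalars by the diagonal group.
The third is the norm form of $R[s]/(s^2+\esi)=\kk[s]/(s^4)$, whose units act by similitudes and have two
orbits on $\mathbb P^1(R)$. In all cases, generic jets of the two halves can be glued in finitely many ways
up to isomorphism.

Thus $c(v)=0$ for the group extended by the scalings of $p$ and $q$. The scaling $(s^2p,s^{-2}q)$ is already
induced by a scalar, so the extension adds one dimension. Lemma~\ref{basic}(i) gives $c(v)\le1$.
\end{proof}

Suppose that the reductions of Section~\ref{chains} turn an arm with skew end into a marked arm all of whose
spaces have dimension $2$. Lift a generic jet to $\cO$. The maps then identify these spaces with lattices in
$\KK^2$. Recall that the homothety classes of lattices are the vertices of a tree, in which the neighbours of
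$L$ correspond to the lines in $L/tL$ \cite[Ch.\,II]{S}. Consecutive lattices give equal or adjacent vertices,
and a marked line gives a neighbour of its vertex. The form $q$ is normalised by the scaling.

If all these vertices lie in an apartment, then the lattices and marks split in one basis. This leaves finitely
many possibilities, all stable under the diagonal group. If they lie on a ray issuing from the vertex of $V_0$,
they are stable under the triangular group. A \emph{step} will mean a move to an equal or adjacent vertex.
We obtain:
\begin{equation}\label{walk}
\parbox{0.85\textwidth}{\sl If the vertices are always covered by a walk from $V_0$ of at most two steps, the arm
is triangular. If three steps suffice, it is diagonal.}
\end{equation}

\begin{lm}\label{pieces}
Let $a,b\ge2$.
\begin{itemize}
\item[\sf(i)] A piece $(2,a,2)$ reduces to a walk of two steps from its first vertex to its last.
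\item[\sf(ii)] The arm $(2,a;\eA)$ reduces to a walk of one step.
\item[\sf(iii)] The arms $(2,a,b,2;\eA)$ and $(2,a,3;\eA)$ are diagonal.
\item[\sf(iv)] The arm $(2,3,a;\eP)$, $a\ge4$, reduces to a walk of two steps.
\item[\sf(v)] The arm $(2,3,a;\eA)$, $a\ge4$, is diagonal.
\end{itemize}
\end{lm}
\begin{proof}
(i) Factor $A_1=B'\pi$ and eliminate $V_1$. The mark $\Ker\bar A_0$ is essential only if
$0\ne\Ima\bar A_0\subset\Ker\bar\pi$. Since $\Ker\bar\pi$ is generic in $\Ker\bar A_1$, these two kernels then
coincide, and $\bar B'$ is invertible. In that case all three lattices are homothetic, and the walk goes to the
mark and back.

(ii) If $a$ is odd, factor $q$ and eliminate $V_1$. This gives a mark in $V_0$, which is essential only if the new
map vanishes modulo $\esi$. Now $a$ is even. Factor $A_0=\iota B$ through a plane $U$ and eliminate $V_1$, obtaining
$F=U\cap\Ker\bar q$. If $\bar B$ is invertible, the only step leads to $F$. Suppose that $\bar B$ is singular and $F$
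is a line. Then $U$ is isotropic, and its genericity forces $F=\Ima\bar B$. So for singular $\bar B$ the only step leads
to $U$ or, if $\bar B=0$, to the mark in $V_0$.

(iii) Factoring $q$ reduces the second arm to the first. We show that $(2,a,b,2)$ reduces to a configuration in an
apartment. This assertion is self-dual, so let $a\ge b$. Factor $A_1$ and eliminate $V_1$. This makes $a=b$, at the
cost of a mark $F_0\subset V_0$ which is essential only if the new $\bar A_0$ is zero. Next factor $A_0=\iota B_0$ and
$A_2=B_2\pi$. Lemma~\ref{elim}(ii) leaves
\[
 V_0\xrightarrow{B_0}U\xrightarrow{B}U'\xrightarrow{B_2}V_3,\qquad
 F=U\cap\Ker\bar A_1,\quad F'=\Ima\bar\pi\bar A_1 .
\]
Together, $V_0$ and $F_0$ contribute at most one neighbour of $U$, and none if $\bar B_0$ is invertible.
If $\bar B\ne0$, then $F$ and $F'$ are inessential, and the configuration is covered by three steps.

Let $\bar B=0$, so that $U$ and $U'$ give the same vertex. If $\bar B_0$ is singular, then $U$ contains a generic
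vector. Hence $\bar\pi\bar A_1=0$ and $F'=0$. Dually, $F=U$ if $\bar B_2$ is singular. Thus the configuration consists of
one vertex and at most two neighbours.

(iv) Factor $A_1$ through a $3$-space $V'\subset V_2$ and eliminate $V_2$; the mark is zero. Factor the form on $V'$.
We are now in the situation of (iii), with no $F_0$ and no $B_2$. Two steps from $V_0$ suffice, unless $\bar B=0$, $\bar B_0$
is invertible, and both $F$ and $F'$ are lines. In that case $\rk\bar A_1=2$, so $V'$ contains a generic vector of $V_2$.
But the fixed line $\Ima\bar A_1\bar A_0$ equals $\Ker\bar\pi\subset\rad V'$. This is impossible in a symplectic space.

(v) Factor $A_0=\iota B_0$ through a plane $U\subset V_1$. If $a$ is odd, factor $q$ and eliminate $V_2$, obtaining the mark
$F_0=\Ker\bar A_1$. The last space $W$ now has even dimension at least $4$. Factor $V_1\to W$ through $A':V_1\to V'$, with
$\dim V'=3$, and eliminate $W$. We get a form $u$ on $V'$ and the mark $F_1=V'\cap\rad W$. If neither mark is essential,
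apply (iii).

If $\bar u\ne0$, then $\Ker\bar u$ is a line and $F_1$ is inessential. If $\bar u=0$ and $\bar A'$ is singular, the genericity of
$V'$ gives $F_1=\Ima\bar A'$ or $F_1=V'$. The mark $F_0$ is essential only if $\Ker\bar q\subset\Ima\bar A_1$ and
$\rk\bar A_1\le2$. Then $\Ker\bar q$ is a line, so $\rad W=0$. Hence there is just one essential mark $F$, which we may regard
as a subspace of $V_1$. There are three possibilities:
\begin{itemize}
\item $\bar A'$ is invertible and $\bar u=0$;
\item $\bar A'=0$;
\item $\Pi=\Ker\bar A'$ is a plane, $F\subset\Pi$ is a line, and $\rad W=0$.
\end{itemize}
Lift the jet to $\cO$. Let $L_U\subset L$ be the lattices of $U$ and $V_1$, and let $\ell\subset L$ be the radical of $A'^*uA'$.
In the first two cases $\bar\ell$ is a generic line in $V_1$. In the third, $\Ker\bar u\ne\Ima\bar A'$ by the genericity of $V'$.
So $\bar\ell$ is a generic line in $\Pi$, and $\Pi=F+\bar\ell$. In every case $L$, $\ell$ and $F$ determine the lattice of $V'$,
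and determine $u$ up to scaling.

Suppose that $\bar\ell\not\subset U$. Then $L=L_U\oplus\ell$. Up to scaling $\ell$ and finitely many choices, $F$ is determined by at
most one line in $U$, namely $F\cap U$ or $(F+\bar\ell)\cap U$. Every automorphism of $L_U$ preserving that line extends, by a
scalar on $\ell$, to one preserving $F$. So this case is a walk of two steps.

Suppose that $\bar\ell\subset U$. Then $U=\Pi$, and the genericity of $U$ forces $\bar B_0$ to be invertible. For generic $\iota$,
there is a basis of $L$ such that $L_U=\langle e_1,e_2\rangle$, $\ell=\langle e_1+te_3\rangle$ and $F=\kk\bar e_2$. These data are
preserved by all matrices $\operatorname{diag}(s,s',s)$.
\end{proof}

\begin{thm}
The chains in part {\rm1} of Theorem~\ref{main} have GIB.
\end{thm}
\begin{proof}
(i) By (A) and (B), the thick vertices lie in pieces $(1,a,1)$, $(1,a,b,1)$ and $(1,a;\eS)$. Factor and eliminate as in the proof of
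Lemma~\ref{pieces}(i)--(iii). Only one-dimensional spaces remain, and they carry no essential marks. The resulting chain
$(\eS;1,\dots,1;\eS)$ is a torus representation of rank one. Apply (F1) and \eqref{mono}.

For the other two cases, consider an arm $(2,d_1,\dots,d_j;\eR)$ with skew end satisfying (A) and (B).
By Lemma~\ref{pieces} and \eqref{walk}:
\begin{itemize}
\item if $j\le2$, it is diagonal, and it is triangular unless its last pair is heavy;
\item if $j=3$ and its last pair is not heavy, it is diagonal.
\end{itemize}

(ii) If $d_1=2$, cut at the first vertex and apply Lemma~\ref{glue}. Otherwise $k=1$ or $d_2=2$. The chain $(\eO;a,2,b;\eR)$ reduces to
$(\eS;2,2,b;\eR)$ by a factorisation and an elimination with zero mark. Factoring $q$ reduces $(\eS;3;\eA)$ to $(\eS;3,2;\eA)$.

After reversal, it remains to treat $(\eA;2,a;\eS)$. Factor $A_1=\iota B$ through a plane $U$ and eliminate $V_2$. The mark is essential
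only if $U$ is totally isotropic and $\bar q\ne0$. By genericity, $\bar B$ is then invertible. So we have a symmetric form on $U$ and a
walk of one step from $U$, and the proof of Lemma~\ref{glue} applies.

(iii) If no $d_i$ equals $2$, the chain is $(\eA;3,a;\eR)$ up to reversal. Factoring $p$ turns it into $(\eA;2,3,a;\eR)$.
So assume that some $d_i=2$. We find a cut to which Lemma~\ref{glue} applies.

For $k\le3$, cut at any vertex of dimension $2$. For $k=4$, cut at an inner vertex of dimension $2$ if there is one; otherwise the
dimensions are $(2,a,b,2)$, and we cut at the first vertex. For $k=5$, cut at vertex $3$ if $d_3=2$. If $d_3>2$, then by (A) we may assume
$d_4=2$, and $\{1,2\}$ is not heavy; cut at vertex $4$. For $k=6$, the pair $\{3,4\}$ is not heavy, so we may assume $d_4=2$ and cut there.
\end{proof}

\section{Representations of rank two having GIB}\label{two}

\noindent
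Put $\tau=\sqrt t$, $\cO'=\kk[[\tau]]$ and $\KK'=\kk((\tau))$. For a vector $P$ over $\KK'$, let $\nu(P)$ be its order in $\tau$ and
$\hat P$ its leading coefficient.

\begin{lm}\label{witt}
Let $W$ be a non-degenerate quadratic space, and let $P_1,\dots,P_s\in W\otimes\KK'$ have linearly independent leading coefficients.

{\sf(i)} If $\nu(\delta_i)\ge\nu(P_i)$ and $\langle\delta_i,P_j\rangle+\langle P_i,\delta_j\rangle=0$ for all $i,j$, then there is
$\xi\in\gt{so}(W)\otimes\cO'$ with $\xi P_i=\delta_i$ for all $i$.

{\sf(ii)} An element of $\gt{so}(W)$ killing all $\hat P_i$ lifts to an element of $\gt{so}(W)\otimes\cO'$ killing all $P_i$.
\end{lm}
\begin{proof}
After rescaling, the $P_i$ are part of a basis of $W\otimes\cO'$. Regard $\xi$ as a skew form. In both parts we are prescribing the first
$s$ rows of a skew-symmetric matrix over $\cO'$, in a consistent way.
\end{proof}

\begin{prop}\label{three}
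The chains $(\eS;4;\eA)$, $(\eS;2,2;\eS)$ and $(\eA;4,4;\eA)$ have GIB.
\end{prop}
\begin{proof}
Let $C$ denote the component $p$ in the first chain, and the component $A_1$ in the other two. Fix a point $v$. Identify the spaces $V_i$
with $E=I\oplus J$ so that $C(v)=1_I\oplus0_J$, and put $D=1_I\oplus\tau1_J$. Let $H$ be the identity component of the stabiliser of $C(v)$
in $G_0$. Let $\mathcal X$ be the family of arcs with $C=D^2$ and reduction in $Hv$. Take a generic $x\in\mathcal X$; its orbit over $\KK$
has maximal dimension.

We verify the condition of Lemma~\ref{basic}(ii). Let $\delta\in(\g_0)_\KK x\cap t(\g_1)_\cO$. Since $tC^{-1}$ is integral, we can subtract an
element of $(\g_0)_\cO x$ to get $\delta C=0$. Then $\delta$ is tangent to $\mathcal X$. For a polynomial map $\varphi$ over $\KK'$, the
coefficients of $\varphi(x)$ below its generic order vanish identically on $\mathcal X$. Hence
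\begin{equation}\label{gen}
 \nu(d\varphi_x(\delta))\ge\nu(\varphi(x))
\end{equation}
for each of the finitely many $\varphi$ used below.

If $\xi\in\gt{gl}(E)\otimes\cO'$, then $D\xi D^{-1}$ and $D^{-1}\xi D$ have entries in $\tau^{-1}\cO'$. So their even parts in $\tau$ are integral.
As $x$ and $\delta$ are even, it suffices to produce $\delta$ from $x$ by matrices of this form.

\smallskip
\emph{The first chain.} Put $Q=DqD\in\gt{so}_4\otimes\KK'$. The matrices killing $p$ are the $D\xi D^{-1}$ with $\xi$ skew, and they act on $Q$ by
$[\xi,\cdot\,]$. Write $Q=Q^++Q^-$ according to $\gt{so}_4=\gt{so}_3\oplus\gt{so}_3$. Then $\delta Q^\pm\perp Q^\pm$, and
$\nu(\delta Q^\pm)\ge\nu(Q^\pm)$ by \eqref{gen}. Apply Lemma~\ref{witt}(i) to each summand.

\smallskip
\emph{The other two chains.} Let $W=\mathcal S^2E$ or $W=\wedge^2E$, with the determinant or the Pfaffian as quadratic form. Then
$\gt{sl}(E)=\gt{so}(W)$ and $W^*\simeq W$. Put $P=DpD$ and $Q=DqD$. The elements killing $A_1$ are the pairs $(D^{-1}\xi D,D\xi D^{-1})$, and they act
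on $(P,Q)$ as $\xi$ does.

By \eqref{gen} for $\langle P,P\rangle$, the element producing $\delta$ has integral trace. Subtracting a scalar, we may assume that $\delta$ preserves
the Gram matrix of $P,Q$. If $\hat P$ and $\hat Q$ are independent, then \eqref{gen} and Lemma~\ref{witt}(i) finish the proof.

Grade $W=W_0\oplus W_1\oplus W_2$ by the degree in $J$. Then $P=p_0+\tau p_1+\tau^2p_2$ with $p_i\in W_i\otimes\cO$, and similarly for $Q$, with
$q_i\in W_i^*\otimes\cO$. If $W_0\ne0$, then $\hat P$ is the first non-zero vector among $\bar p_0$, $\bar p_1$, $\dot p_0+\bar p_2$, where $\dot p_0$ is
generic. The same holds for $\hat Q$. Note also that $H$ contains a copy of $GL(J)$ acting on $q$ alone.
\begin{itemize}
\item Let $\dim J>\dim I$. No line in $W$ is $GL(J)$-stable, so $\hat P$ and $\hat Q$ are independent.
\item Let $\dim J=\dim I$. Here $W_0$ and $W_2\simeq W_0^*$ are lines, and the description above gives independence unless $\hat P,\hat Q\in W_1$.
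In that case $GL(J)$ gives independence if $\dim E=4$, while $\langle\hat P,\hat P\rangle\ne0$ if $\dim E=2$.
\item Let $\dim J<\dim I$, and suppose that $\hat P$ and $\hat Q$ are proportional. If $J=0$, then $\hat P=\bar p_0$ and $\hat Q=\bar q_0$. Otherwise
$\dim I=3$ and $W_1^*\simeq W_0$, and after reversal we have $\hat P\in W_0$ and $\hat Q=\bar q_1$. Cancel the leading term of $Q$ by a monomial multiple of $P$.
The new leading coefficient is $\dot q_0$ plus terms independent of $\dot q_0$. It is neither proportional nor orthogonal to $\hat P$.
\end{itemize}
So in each dependent case there is $Q'=Q-\lambda P$, $\lambda\in\KK'$, such that $\hat P$ and $\hat Q'$ are independent and one of
$\langle\hat P,\hat P\rangle$, $\langle\hat P,\hat Q'\rangle$ is non-zero. Put $\delta Q'=\delta Q-\lambda\,\delta P$. By \eqref{gen} for $P$ and
$P\wedge Q$, we have $\delta Q'=\mu P+\delta'$ with $\nu(\delta')\ge\nu(Q')$. One of the relations
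\[
 \langle\delta Q',P\rangle=-\langle Q',\delta P\rangle,\qquad\langle\delta Q',Q'\rangle=0
\]
now gives $\nu(\mu P)\ge\nu(Q')$. Apply Lemma~\ref{witt}(i) to $P,Q'$.
\end{proof}

Next we add marks to $(\eA;4,4;\eA)$: a hyperplane $F\subset J=\Ker\bar A_1$, or a line $F'/I$ in $V_2/I\simeq J$, or both. They matter only if
$\dim J\ge2$, and then $\hat P$ and $\hat Q$ are independent. Let $\Gamma$ be the identity component of the stabiliser of $(\hat P,\hat Q)$ in
$S(GL(I)\times GL(J))$. By Lemma~\ref{witt}(ii) and passage to even parts, the action of $\Gamma$ on $J$ is induced by automorphisms of the jet of $x$.
Thus the marks add no moduli if $\Gamma$ has a dense orbit in each component of the $(G_0)_{\bar x}$-orbit of the marks.

\begin{lm}\label{mark}
If $\Ker\bar q\subset I$, then a single mark $F$ adds no moduli. Dually, if $J\subset\Ima\bar p$, then a single mark $F'$ adds none.
\end{lm}
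\begin{proof}
Let $\dim J=2$. The group $SL(I)\times SL(J)$ fixes $W_0\oplus W_2$. If $\hat Q\in W_1=I\otimes J$, then $\hat Q$ has rank $2$ by the hypothesis.
Its stabiliser is then a diagonal $SL_2$, acting on $W_1\simeq\operatorname{End}J$ by conjugation. Whether or not $\hat Q\in W_1$, it follows that
$\Gamma$ acts non-trivially on $\mathbb P(J)$. So it has finitely many orbits there.

If $\dim J\ge3$, then $\bar q$ is non-degenerate. For $\dim J=4$ we get $\Gamma=SL_2\times SL_2$, which has three orbits on hyperplanes.

For $\dim J=3$, the group $\Gamma$ acts projectively on $J$ as the stabiliser in $GL_3$ of a covector $\hat Q$ and of a vector or covector $\hat P$,
in general position. If $\hat P$ is a vector, this group is $GL_2$ and has finitely many orbits on planes. If $\hat P$ is a covector, the group has an
open orbit on planes. This suffices: in that case $\bar p\in\wedge^2J$, and the $(G_0)_{\bar x}$-orbit of $F$ is either the point $\Ima\bar p$ or dense.
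\end{proof}

\begin{thm}
The chains in part {\rm2} of Theorem~\ref{main} have GIB.
\end{thm}
\begin{proof}
We start from a nilpotent orbit and use \eqref{mono}. All families arising below have a dense orbit, by (F1).

A factorisation and an elimination with zero mark reduce $(\eS;2,n;\eO)$ and $(\eA;4,2n;\eP)$ to Proposition~\ref{three}.
In $(\eA;4,5;\eA)$, factor $q=\pi^*q'\pi$ and eliminate $V_2$. The mark $F=\Ker\bar A_1$ differs from $J$ only if
$\Ker\bar\pi\subset\Ima\bar A_1$. By genericity this gives $\Ker\bar q\subset\Ima\bar A_1$, and so $\Ker\bar q'\subset I$.
Lemma~\ref{mark} applies. By (F3), this also covers $(\eA;5,4;\eP)$.

Consider $(\eA;5,2n;\eP)$ with $n\ge3$. Write $A=A_1$ and $Y=\Ima\bar A$. Factor $A$ through a generic $5$-space $V'\supset Y$ and eliminate $V_2$.
Factor the form on $V'$ as $\pi^*q'\pi$. Dually, factor $p=\iota p'\iota^*$ through a generic hyperplane $U\supset\Ima\bar p$.
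Lemma~\ref{elim}(ii) leaves a jet $(p',B,q')$ of $(\eA;4,4;\eA)$, with marks $F=U\cap\Ker\bar A$ and $F'=\bar\pi Y$. By genericity,
\begin{align*}
 F\ne J&\ \Longrightarrow\ \rad V'\subset\bar AU,\ \text{ and hence }\Ker\bar q'\subset I;\\
 F'\ne I&\ \Longrightarrow\ J=\Ker\bar\pi\bar A\subset\Ima\bar p'.
\end{align*}
If at most one mark is essential, we are done by Lemma~\ref{mark}. Suppose that both are. Then $F=\Ker\bar A$ and $\dim Y=6-\dim J$.
Since $V'$ is generic and $0\ne\rad V'\subset Y$, we have $\dim\rad Y>5-\dim Y$. This excludes $\dim J=4$.

If $\dim J=3$, then $Y$ is isotropic, and $\bar p'$ and $\bar q'$ are non-degenerate. So $\hat P$ is a vector, and $\Gamma$ acts as $GL_2$ on
$J=\kk\hat P\oplus\Ker\hat Q$. The isotropy of $Y$ gives $F'/I\subset\Ker\hat Q$. A Borel subgroup of $GL_2$ has finitely many orbits on the planes
of $J$. Hence $\Gamma$ has finitely many orbits on such pairs $(F,F')$.

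Let $\dim J=2$. Whichever of $\hat P,\hat Q$ lies in $W_1$ has rank $2$. Unless both do, $\Gamma$ induces $SL(J)$, which has two orbits on pairs of lines.
If both do, then $\bar p'$ and $\bar q'$ are non-degenerate, and $J$ is Lagrangian in $U=\Ima\bar p$. Moreover $\dim\rad Y=2$, and $\rad V'$ is a generic
line in $\rad Y$. So $J=\bar A^{-1}(\rad V')$ is a generic plane between $F$ and the $3$-space $M=\bar A^{-1}(\rad Y)$. As $J$ is Lagrangian, $M=F^\perp$.
Therefore
\[
 (F')^\perp=\bar\pi(\rad Y)=\bar B(F^\perp).
\]
Thus $F$ determines $F'$, and Lemma~\ref{mark} applies again.
\end{proof}

\section{Representations without GIB}\label{bad}

\noindent
We now prove that the conditions of Theorem~\ref{main} are necessary. We prescribe the orbits of the reductions of some consecutive maps so that their
product vanishes, and leave the other maps arbitrary. This gives an irreducible family of nilpotent points, with a dense orbit $G_0v$. The group $G_0(R)$
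acts on the $\esi$-coefficient of such a product through $G_0$. Invariants built from these coefficients bound $c(v)$ from below.

\begin{prop}\label{AB}
A chain of rank one with GIB satisfies {\rm(A)} and {\rm(B)}.
\end{prop}
\begin{proof}
Let $i$ and $i+1$ be thick. Suppose that either $d_{i-1}=\kappa$, or $i=1$ and $\eL$ is skew. We attach to a jet two vectors
$\alpha,\beta\in\wedge^\kappa V_{i+1}$, each defined up to a scalar. Require $\rk\bar A_i=\kappa$, and let $\alpha$ span $\wedge^\kappa\Ima\bar A_i$.
\begin{itemize}
\item If $i>1$, require $\rk\bar A_{i-1}=1$ and $\bar A_i\bar A_{i-1}=0$. The $\esi$-coefficient of $A_iA_{i-1}$ is an arbitrary map sending
$\Ker\bar A_{i-1}$ into $\Ima\bar A_i$. Let $\beta$ be its $\kappa$-th exterior power.
\item If $i=1$, require $\bar A_1\bar p\bar A_1^*=0$. For $\eL=\eA$, require also $\rk\bar p=2$ and $\rk\bar A_1\bar p=1$. Let $\beta$ be the
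$\esi$-coefficient of $A_1pA_1^*$. It is an arbitrary element of $(\Ima\bar A_1\bar p)\wedge V_2$.
\end{itemize}
In both cases, $(\alpha,\beta)$ can be any independent pair in $\wedge^\kappa X$, for any subspace $X$ of dimension $\kappa+1$.

Let $i,\dots,j$ be a maximal run of thick vertices, with $j>i$. It cannot reach two symmetric ends, since $r=1$.
Suppose that it reaches one, say $\eR$. Transport $\alpha,\beta$ to $\wedge^\kappa V_k$ by the intermediate maps, and use the symmetric form induced by
$\bar q$. Then
\begin{equation}\label{angle}
 \frac{\langle\alpha,\beta\rangle^2}{\langle\alpha,\alpha\rangle\langle\beta,\beta\rangle}
\end{equation}
is a non-constant invariant.

Suppose that the run reaches no symmetric end and $j\ge i+2$. The dual construction at $j$ uses different maps and gives
$\alpha',\beta'\in\wedge^\kappa V_{j-1}^*$. After transport, the invariant
$\langle\alpha,\alpha'\rangle\langle\beta,\beta'\rangle/(\langle\alpha,\beta'\rangle\langle\beta,\alpha'\rangle)$ is non-constant.

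The remaining violation of (B) has $\eR$ skew, $d_{k-2}=2$ and $d_{k-1},d_k\ge4$. Take $\bar A_{k-2}$ and $\bar A_{k-1}$ of rank $2$ with zero product, and
define $\alpha,\beta$ as before. They now represent two generic planes in $V_k$, so \eqref{angle} is again non-constant.

In each case Lemma~\ref{basic}(iii) gives $c(v)\ge2$.
\end{proof}

\noindent
For $\kappa=1$ and three thick vertices, the configuration used above is the multisegment of Leclerc's example \cite{L}. In the inner case, the
corresponding obstruction is in \cite{GY}.

\smallskip
Put $n=\kappa r$. Suppose that the monodromy of a point has $n$ non-zero eigenvalues. The corresponding generalised eigenspaces give a canonical summand of
each $V_i$. The maps identify these summands with one $n$-dimensional space $X$, which carries two non-degenerate forms. We call $X$ the \emph{core}.

In (a)--(c) below, we delete some vertices and replace the product of the adjacent maps by its $\esi$-coefficient. The new monodromy is a leading term of the
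monodromy of an arc, so it still has at most $n$ non-zero eigenvalues. Each operation also yields subspaces, which we intersect with the new core.
\begin{itemize}
\item[(a)] \emph{An inner vertex $i$.} Take $\rk\bar A_{i-1}=\rho$, $\rk\bar A_i=n-\rho$ and $\bar A_i\bar A_{i-1}=0$. The new map is arbitrary subject to
sending $\Ker\bar A_{i-1}$ into $\Ima\bar A_i$. The kernel $\Ker\bar A_{i-1}$ gives a generic subspace of codimension $\rho$.
\item[(b)] \emph{An end vertex, say $k\ge2$.} Put $A=A_{k-1}$. Take $\rk\bar A=\rho$, $\rk\bar q\bar A=\sigma\le\rho$ and $\bar A^*\bar q\bar A=0$. This is
possible if $d_k\ge\rho+\sigma$, provided that $\rho=\sigma$ when the form is fixed. The new form is arbitrary subject to
$\Ker\bar A\perp\Ker\bar q\bar A$. If $\rho=n$, then $\Ker\bar q\bar A$ gives a generic subspace of codimension $\sigma$. If $\rho+\sigma=n$, then $\Ker\bar A$
gives a generic $\sigma$-dimensional subspace isotropic for the new form.
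\item[(c)] \emph{A heavy pair in a piece $(2,a,b,2)$.} Let the three maps $A,A',A''$ have reductions of rank $2$, with
$\rk\bar A'\bar A=\rk\bar A''\bar A'=1$ and $\bar A''\bar A'\bar A=0$. The new map is arbitrary. We get two generic lines, $\Ker\bar A'\bar A$ and
$\Ima\bar A''\bar A'$.
\item[(d)] \emph{A heavy pair in an arm $(2,a,b;\eA)$.} Impose the conditions of (c) with $A''=q$. The $\esi$-coefficient of $A'^*qA'$ is
$u=\phi\wedge\psi$, where $\phi$ is the equation of $\Ker\bar q\bar A'$ and $\psi$ is arbitrary. We get two generic lines, $\Ker\bar A'\bar A$ and
$\Ker u\bar A=\Ker\psi\bar A$. Here we replace the arm by any non-zero skew form on its initial plane; the choice does not affect the core.
\end{itemize}
To see that the core has dimension $n$ and that the subspaces are generic as stated, it is enough to exhibit such data on a subfamily. Take the direct sums of
a jet whose undeleted spaces have dimension $n$ with a point whose maps $A_i$ are zero. On the first summand, the new maps and forms are generically invertible.
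Operations at non-adjacent places involve different maps, so their subspaces vary independently.

\begin{prop}
A chain of rank one with GIB satisfies one of the conditions {\rm(i)--(iii)} of Theorem~\ref{main}, up to reversal.
\end{prop}
\begin{proof}
Let $\kappa=2$, so that $n=2$. By Proposition~\ref{AB}, we may assume (A) and (B). An inner vertex gives a generic line in $X$ by (a). So does a vertex at a
skew end, by (b) with $(\rho,\sigma)=(1,1)$. So does a thick vertex at an end $\eS$, by (b) with $(\rho,\sigma)=(2,1)$. A heavy pair gives two lines by (c) or (d).

Suppose that (iii) fails for a chain with two skew ends. Use the vertices $\{1,3,5,7\}$ if $k\ge7$, and $\{1,2,4,5\}$ if $k=5$. If $k=6$, use $\{1,2,4,6\}$ or
$\{1,3,4,6\}$, up to reversal. We obtain four generic lines.

Suppose that $\eL$ is symmetric, $\eR$ is skew, and (ii) fails. Use $\{2,4\}$ if $k\ge4$, and $\{2,3\}$ or $\{1,3\}$ if $k=3$. We obtain two generic lines, to which
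we add the two isotropic lines of the symmetric form.

In both cases, the cross-ratio and Lemma~\ref{basic}(iii) give $c(v)\ge2$.
\end{proof}

\begin{prop}\label{sporadic}
The chains $(\eA;5,5;\eA)$ and $(\eS;d;\eA)$ with $d\ge5$ do not have GIB.
\end{prop}
\begin{proof}
In the first chain take $\rk\bar p=\rk\bar q=4$, $\rk\bar A_1=2$ and $\bar q\bar A_1\bar p=0$. Factor $p=\iota p'\iota^*$ and $q=\pi^*q'\pi$. The $\esi$-coefficient of
$\pi A_1\iota$ is a generic isomorphism $\Ima\bar p\to V_2/\Ker\bar q$. We obtain a $4$-space $X$ with a generic pair of skew forms. This pair has two moduli and splits
$X$ into two planes $X_1,X_2$. We also obtain a generic hyperplane $\Ker\phi=\Ima\bar p\cap\Ker\bar A_1$ and a generic line $\kk(y_1+y_2)=\Ima\bar\pi\bar A_1$, with
$y_i\in X_i$. The ratio $\phi(y_1)/\phi(y_2)$, up to inversion, is a third invariant.

For the second chain, (F2) allows us to assume $d\in\{5,6\}$. For $s=3,2,1$, the chain $(\eS;s;\eA)$ has a point acting on $V_1\oplus V_1^*$ as a single Jordan block.
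Take a regular nilpotent element of $\gt{so}_3$ with $p$ non-degenerate, one of $\gt{sp}_2$ with $q$ non-degenerate, and $p\ne0$, respectively. Let $e$ be the direct sum of
the first two points if $d=5$, and of all three if $d=6$.

Grade all spaces by the semisimple element of a graded $\gt{sl}_2$-triple containing $e$. On $V_1$ the weights are $-3,1,5$, with multiplicities $2,d-3,1$. Since
$\g_0=\gt{gl}(V_1)$ and $\g_1=\mathcal S^2V_1\oplus\wedge^2V_1^*$, we find
\[
 \dim\g_0(0)=\dim\g_1(2)\ \ (=9\text{ or }14),\qquad \dim\g_1(-6)=d,\qquad \dim\g_0(-8)=2 .
\]
The map $\operatorname{ad}e:\g_0(0)\to\g_1(2)$ is onto, so $(\g_0)_e$ has only positive weights. The lowest weight of $\g_1$ is $-6$. By \eqref{cv},
\[
 c(e)\ge\dim\g_1(-6)-\dim\g_0(-8)=d-2>\lfloor d/2\rfloor.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
It remains to consider $r\ge2$ and $k\ge2$. Apply (a) or (b) as follows.
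\begin{center}
\begin{tabular}{l|c|l|l|l}
$\eL$, $\eR$ & $r$ & hypothesis & operation & subspace of $X$\\ \hline
sym., sym. & 2 & $k\ge3$ & (a), $\rho=1$ & line\\
sym., sym. & 2 & $\eR=\eS$, $d_k\ge3$ & (b), $(\rho,\sigma)=(2,1)$ & line\\
sym., sym. & 3 & $\eR=\eS$ & (b), $(\rho,\sigma)=(2,1)$ & isotropic line\\
sym., skew & 2 & none & (b), $(\rho,\sigma)=(2,2)$ & Lagrangian plane\\
skew, skew & 2 & $k\ge3$ & (a), $\rho=2$ & plane\\
skew, skew & 2 & $\eR=\eA$, $d_k\ge6$ & (b), $(\rho,\sigma)=(4,2)$ & plane\\
skew, skew & 3 & $\eR=\eA$ & (b), $(\rho,\sigma)=(4,2)$ & isotropic plane
\end{tabular}
\end{center}
A generic pair of forms on $X$ has $r$ moduli, and in each row the subspace adds at least one more. In the first three rows, the stabiliser of the pair is finite. In the
fourth, it has dimension $2$, whereas the Lagrangian planes form a threefold. In the last three rows, $X$ splits into $r$ planes, and the second form splits accordingly as
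$\omega_1+\dots+\omega_r$. Restricting the $\omega_j$ to our plane gives a point of $\mathbb P^{r-1}$. It is generic, subject only to $\sum\omega_j=0$ in the last row.

So $c(v)>r$ in every row. By (F2), the same chains fail in all higher ranks. If $k=2$ and both ends have the same symmetry, then $m\ge3$ means that at least one form is not
fixed. Together with Proposition~\ref{sporadic}, the table therefore excludes every chain of rank at least $2$ that is not listed in the theorem.
\end{proof}

\section{Triality and an open problem}\label{last}

\begin{proof}[Proof of Theorem~\ref{triality}]
These gradings are described by Kac labels on the diagram $D_4^{(3)}$, whose marks are $1,2,1$ \cite[Ch.\,8]{K}. In positive rank all labels are $0$ or $1$ \cite{V}.
The labels $110$ and $011$ give $SL_2\times\kk^\times$ acting on $\kk^2\oplus\kk$ with an open orbit, so the rank is zero. For $111$, the group $G_0$ is a torus. The labels
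$100$ and $010$ give $(G_2:\kk^7)$ and $(SO_4:\kk^4)$. There every non-zero orbit has maximal dimension, and so is good.

In the two remaining cases, it suffices to find, for each nilpotent $e$ with non-reductive stabiliser, a vector $w$ such that the map
$(\g_0)_e\to\g_1/\g_0e$, $\xi\mapsto\xi w$, is injective. Indeed, then $c(e)=\dim\g_1-\dim\g_0\le r$.

The labels $001$ give $SL_3$ acting on ternary cubics. The cuspidal cubic has finite stabiliser. The other non-zero nullforms are as follows.
\begin{center}
\begin{tabular}{l|l|l}
$e$ & $(\g_0)_e$ is spanned by & $w$\\ \hline
$x(xz-y^2)$ & $x\partial_y+2y\partial_z$ & $z^3$\\
$x^3+y^3$ & $x\partial_z,\ y\partial_z$ & $z^3$\\
$x^2y$ & $x\partial_z,\ y\partial_z,\ x\partial_x-2y\partial_y+z\partial_z$ & $z^3$\\
$x^3$ & $x\partial_y,\ x\partial_z,\ y\partial_z,\ z\partial_y,\ y\partial_y-z\partial_z$ & $y^3+z^3$
\end{tabular}
\end{center}
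In each row, the vectors $\xi w$ are independent modulo the Jacobian ideal of $e$, which contains $\g_0e$.

The labels $101$ give $SL_2\times\kk^\times$ acting on pairs consisting of a linear and a cubic binary form, with $\kk^\times$-weights $1$ and $-1$. A non-zero point with
non-reductive stabiliser is killed by a conjugate of $x\partial_y$. Hence it is conjugate to $(x,0)$, $(x,x^3)$ or $(0,x^3)$. In each case $w=(0,y^3)$ works.
\end{proof}

For $\theta$-representations of rank zero, GIB means that every stabiliser has an open orbit in the normal space. The reductions of Section~\ref{chains} remain available, but
the rank no longer bounds the dimensions to which they lead. The classification in rank zero remains open.

\end{document}
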